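# Random periodic solutions of semilinear SPDEs with linear multiplicative noise need not exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Wu and Zhao stated that a semilinear parabolic equation with a bounded $\tau$-periodic nonlinearity and diagonal linear noise always has a random periodic solution of period $\tau$. We show that this is false, even when the linear part has simple, strictly negative spectrum. Hence no proof at full strength exists, simple or otherwise. We give a short proof of two corrected statements, without Malliavin calculus, truncation or localisation.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain and $H=L^2(\mathcal O)$. Let $L=\frac12\sum\partial_j(a_{ij}\partial_i)+c$ be a symmetric, uniformly elliptic Dirichlet operator with smooth coefficients and orthonormal eigenpairs $(\mu_k,\phi_k)$. Let $F:\mathbb R\times\mathbb R\to\mathbb R$ be continuous and $\tau$-periodic in $t$, with $F$ and $F_u$ bounded. For $\sum\sigma_k^2<\infty$ and independent two-sided Brownian motions $W^k$, consider
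$$du=(Lu+F(t,u))\,dt+\sum_k\sigma_k\langle u,\phi_k\rangle\phi_k\circ dW^k .$$
As in [1], this means
$$u(t)=\Phi(t,r)u(r)+\int_r^t\Phi(t,t')F(t',u(t'))\,dt',\qquad \Phi(t,r)\phi_k=e^{\mu_k(t-r)+\sigma_k(W^k_t-W^k_r)}\phi_k. \tag{1}$$
A *random $\tau$-periodic solution* is a measurable $Y(t,\omega)$ on Wiener space that almost surely solves (1) and satisfies $Y(t+\tau,\omega)=Y(t,\theta_\tau\omega)$. Here $\theta$ is the Wiener shift. The solution may be anticipating.

**Previous results.** Theorem 1.2 of [1] asserts that such a solution always exists; the period $\tau$ is specified in Definition 1.1 and Theorem 3.10 there. The method comes from the finite-dimensional paper [2]. I know of no other proof and no correction. Ochs and Oseledets [3] showed that general random dynamical systems on a ball need not have random fixed points, but that does not decide the question for (1). Feng and Zhao [4] construct random periodic processes on enlarged probability spaces from periodic measures.

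As printed, the theorem omits the hypothesis that $0$ is not an eigenvalue, and without it the theorem fails trivially. Take $L=\partial_x^2+1$ on $(0,\pi)$, $F=1$ and no noise. Then $\langle Y(t),\phi_1\rangle$ grows linearly, so its law is not periodic. The hypothesis does appear in [1, Lemma 2.3]. Our main result is that restoring it does not save the theorem.

**Theorem A.** *There are data as above with the following properties: $\mathcal O$ is a ball in $\mathbb R^3$; $0>\mu_1>\mu_2>\cdots$; $F$ is smooth in $u$ and constant for large $|u|$; exactly one $\sigma_k$ is nonzero; and (1) has no random $\tau$-periodic solution.*

**Theorem B.** *Suppose that no $\mu_k$ is zero.*

*(a) There is a probability measure on $\Omega\times C(\mathbb R,H)$, with Wiener measure as first marginal, which is invariant under $(\omega,u)\mapsto(\theta_\tau\omega,u(\cdot+\tau))$ and under which $u$ solves (1). Thus a random $\tau$-periodic solution exists on an extension of Wiener space.*

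*(b) If $\mu_1<0$ and $q:=\|F_u\|_\infty\int_0^\infty\mathbb E\|\Phi(t,0)\|\,dt<1$, one exists on Wiener space itself.*

Theorem A is the new result; Theorem B uses standard tools. The example has solutions of period $2\tau$. I do not decide whether every hyperbolic equation has a random periodic solution of *some* period.

**Where the proof in [1] breaks.** Its truncation contains the weight $e^{\Lambda|\hat s|}$, so it does not commute with the shift, contrary to Step 1(C) of Lemma 3.6. Also, its Malliavin bound $\rho^N$ must solve $\rho(t)=K_1^N\int_0^\tau e^{-\mu|t-r|/2}\rho(r)\,dr+K_2^N$. Integrating in $t$ shows that there is no nonnegative solution once $K_1^N\tau e^{-\mu\tau/2}\ge1$, and $K_1^N$ is proportional to $N^2$.

**Idea of the counterexample.** We build an orbit of period $2\tau$ on which the noise vanishes, and tune the noise strength so that its Lyapunov exponent is zero. A random $\tau$-periodic solution cannot lie on this orbit. We show that it must nevertheless stay near the orbit for longer stretches than the ergodic theorem allows.

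This mechanism is on–off intermittency; see [5] for interval maps. Stable subharmonics of reaction–diffusion equations are studied in [6]. Approximating graphs by elliptic operators follows the idea of [7]. The final count is modelled on the count of points of increase of a random walk [8].

## 2. Proof of Theorem B

Let $G(t,r)$ be the diagonal operator whose $k$th entry is $e^{\mu_k(t-r)+\sigma_k(W^k_t-W^k_r)}$ multiplied by $1_{r<t}$ if $\mu_k<0$, and by $-1_{r>t}$ if $\mu_k>0$. The $H$-valued Brownian motion $\tilde W=\sum\sigma_kW^k\phi_k$ is almost surely continuous and $o(|t|)$. The $k$th entry has modulus at most $\exp(-|\mu_k||t-r|+\|\tilde W_t-\tilde W_r\|)$. By dominated convergence, $t\mapsto G(t,\cdot)$ is continuous into $L^1(\mathbb R;\text{compact operators})$. Hence
$$\mathcal M_\omega u(t)=\int_{\mathbb R}G(t,r)F(r,u(r))\,dr$$
is continuous on $C(\mathbb R,H)$ and, by Arzelà–Ascoli, has relatively compact range.

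By the Schauder–Tychonoff theorem its fixed-point set $\mathrm{Fix}(\omega)$ is nonempty and compact. This set has measurable graph and consists of solutions of (1). Translation by $\tau$ maps it onto $\mathrm{Fix}(\theta_\tau\omega)$. An invariant nonempty random compact set of a continuous cocycle on a Polish space supports an invariant measure with the prescribed first marginal (the random Krylov–Bogolyubov theorem [9, §1.6]). This proves (a).

For (b), the distance $D(t)$ between two fixed points satisfies
$$D(t)\le\int_{-\infty}^t\|\Phi(t,r)\|\min\{C,\|F_u\|_\infty D(r)\}\,dr .$$
Iterating $n$ times gives a bound that does not depend on the two fixed points. By independence of increments its expectation is $O(q^n)$. So $\mathrm{Fix}(\omega)$ is almost surely a single point, which is the required solution. ∎

## 3. A ten-dimensional model

The rest of the paper proves Theorem A. Let $\mathcal O\subset\mathbb R^3$ be the ball of radius $20$ about $0$, and put $R=20|\mathcal O|^{1/2}$. The model consists of an eight-dimensional *clock* and a two-dimensional *switch*.

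### The clock

Its coordinates are $X_{\mathsf d},X_{\mathsf e}$ and $X_j$ for $j\in\mathbb Z/6$. Put $A_c=-I+\Gamma/200$, where
$$(\Gamma X)_j=X_{j-1}+X_j+X_{j+1}+X_{\mathsf d}+X_{\mathsf e},\qquad(\Gamma X)_{\mathsf d}=(\Gamma X)_{\mathsf e}=\sum_jX_j .$$
Then $A_c$ is symmetric and $A_c\le-0.97$. The kernel of $\Gamma$ contains $e_{\mathsf d}-e_{\mathsf e}$ and the vector $\psi=(1,1,-2,1,1,-2)$ on $\mathbb Z/6$. Both are orthogonal to the invariant subspace $V=\{X_{\mathsf d}=X_{\mathsf e}=0,\ X_{j+3}=-X_j\}$.

Use $(X_1,X_2,X_3)$ as coordinates on $V$. At each of $(0,1,2)$, $(-2,0,1)$ and $(-1,-2,0)$, the flow $\dot X=A_cX$ strictly decreases the vanishing coordinate. So there is a smooth unit-time path in $V$ from $(1,1,1)$ to $-(1,1,1)$ that follows this flow near these three points, has no other zero coordinates, and is constant near its ends.

Let $w$ rest at $(1,1,1)$ on $[0,T_0]$ and then follow this path. Put $\tau=T_0+1$ and extend by $w(t+\tau)=-w(t)$. The function $\gamma=\dot w-A_cw$ vanishes near every zero of every $w_j$.

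Let $\chi(x)=x^2/(1+x^2)$. Let $\mathrm{sg}$ be smooth, odd, and equal to $1$ on $[\frac12,\infty)$. Define the $\tau$-periodic functions
$$h_j(t,x)=\gamma_j(t)\,\mathrm{sg}(x/w_j(t))+\chi(x^2-w_j(t)^2),\qquad h_{\mathsf d}=-\chi,\qquad h_{\mathsf e}=\chi .$$
With $h$ acting coordinatewise, $\pm w$ solve $\dot X=A_cX+h(t,X)$, and $\partial_xh=0$ along them.

Replace $w,h$ by $\epsilon w,\ \epsilon h(t,\cdot/\epsilon)$ so that $|w|\le1/20$ and $|h_i|\le1/10$. Modify $h_i$ for $|x|\ge R+1$, keeping this bound, so that it equals $-(A_cw(0))_i$ for large $|x|$.

Choose $\rho>0$ so that $|w|>2\rho$ and $|\partial_xh_i|\le1/20$ within $\rho$ of $\pm w_i$. Within distance $\rho$ of $\pm w$, the clock contracts at rate greater than $1/2$. Since $\rho$ does not depend on $T_0$, we can now fix $T_0$ with $2Re^{-(T_0-1)/2}<\rho/4$.

Put $\kappa(X)=h_{\mathsf e}(X_{\mathsf e})-h_{\mathsf d}(X_{\mathsf d})$, which is nonnegative for $|X|\le R$. It detects departures from $\pm w$.

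**Lemma 1.** *Let $X$ be absolutely continuous with $|X|\le R$. As*
$$\int_{t-2\tau}^t\big(\kappa(X)+|\dot X-A_cX-h(r,X)|\big)\,dr\to0,$$
*we have $\min_\pm|X(t)\mp w(t)|\to0$, uniformly in $X$ and $t$.*

*Proof.* By compactness and continuous dependence it suffices to treat an exact solution with $\kappa=0$. Then $X_{\mathsf d}=X_{\mathsf e}=0$. Their equations give $\sum X_j=0$, and summing the other equations gives $\sum h_j=0$.

The time interval contains a short interval just after a zero of $w_1$. On it $\gamma=0$, and $|w_1|,|w_2|,|w_3|$ are distinct and nonzero. There every $h_j\ge0$, so $h_j=0$ and $X_j=\epsilon_jw_j$ with constant signs $\epsilon_j$. Both $X$ and $w$ solve the linear equation, so
$$(\epsilon_{j-1}-\epsilon_j)w_{j-1}+(\epsilon_{j+1}-\epsilon_j)w_{j+1}=0 .$$
Since $|w_{j-1}|\ne|w_{j+1}|$, all signs agree. Hence $X=\pm w$ from then on. ∎

### The switch

Put $s_0=\rho/(100R)$ and $z_1=2R+1$. A large constant $z_2$ will be fixed in Lemma 7; put $z_3=z_2+2R+2$. Choose $\alpha_*:\mathbb R\to[0,1]$, smooth off $0$ and with Lipschitz constant independent of $z_2$, such that:

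- $\alpha_*(x)\ge|x|/4$ for $|x|\le s_0$, with equality for $|x|\le s_0/2$;
- $\alpha_*\ge s_0/16$ on $[z_1,z_2+1]$, with equality on $[z_1+1,z_2]$;
- $\alpha_*(x)=1$ at all other $x$.

Let $\delta>0$ be small and put $\nu=\delta^{3/2}$. Modify $\alpha_*$ on $[-s_0,s_0]$ to a smooth $\alpha$, Lipschitz uniformly in $\delta$, such that:

- $|\alpha-\alpha_*|\le\nu$, and $\alpha(x)=x/8$ on $[-\nu,\nu]$;
- $\alpha\ge\alpha_*/2$ on $[0,\infty)$, and $\alpha\le\alpha_*-\nu/8$ on $[\nu,s_0/2]$.

Let $\beta:\mathbb R\to[0,2s_0]$ be smooth, supported in $[s_0/2,4]$, and equal to $2s_0$ on $[s_0,3]$. These choices give
$$\begin{aligned}
2\alpha_*(2s)&\ge s&&(|s|\le s_0),\\
2\alpha_*(2s+z)&\ge s+\tfrac{s_0}{16}(z\wedge1)&&(0\le s\le s_0/16,\ z\ge0),\\
\alpha(2s)-2\beta(s)&\ge(s\wedge1)/4&&(0\le s\le R).
\end{aligned}\tag{2}$$

On $\mathbb R^{10}$, with coordinates $(x_{\mathsf a},x_{\mathsf b},X)$, put
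$$A=(-I_2)\oplus A_c,\qquad f=(5\alpha,5\beta,h),\qquad p^0=(0,0,w),$$
$$\varphi=e_{\mathsf a}-2e_{\mathsf b}+\delta(e_{\mathsf d}-e_{\mathsf e})+\delta^2\psi,\qquad\pi^*=(1,\tfrac12,1,\dots,1).$$
Then $A\varphi=-\varphi$, and $\varphi$ is orthogonal to $\pi^*$, $p^0(t)$ and $f(t,p^0(t))$. Each $f_i$ equals a constant $f_i^\infty$ for large $|x|$. The noise will act in the direction $\varphi$.

**Conventions.** For fixed $\delta$ we construct a sequence of equations, and $o(1)$ refers to this sequence, uniformly in time. In Sections 4 and 5, constants $c,C,O(\cdot)$ do not depend on $\delta$, the sequence or the noise unless stated otherwise. We finally fix $\delta$ small, and then a member of the sequence for which the $o(1)$ errors are below $\delta^2$.

## 4. Realising the model by a scalar parabolic equation

Given disjoint cells $O_i\subset\mathcal O$ of volumes $\pi_i^2$, identify $e_i$ with $1_{O_i}/\pi_i$. This embeds $\mathbb R^{10}$ isometrically in $H$. Let $\tilde e_i$ be the projection of $e_i$ onto the first ten eigenfunctions of $L$.

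**Lemma 2.** *There is a sequence of cells, operators $L$ as in Section 1 with simple spectrum, numbers $B$, and vectors $\bar x\in\mathbb R^{10}$ such that:*

1. *$\pi=\pi^*+o(1)$, $\tilde e_i=e_i+o(1)$, $L\tilde e_i=Ae_i+o(1)$, and $\mu_{11}\to-\infty$.*
2. *$L$ has an eigenfunction $\phi=\varphi+o(1)$.*
3. *The distances of the numbers $\bar x_i/\pi_i$ from each other and from $0$ tend to infinity.*
4. *Some $\bar u\in D(L)$ satisfies $\bar u\perp\phi$, $\bar u=\bar x+o(1)$ and $L\bar u+B=f^\infty+o(1)$.*

*Proof. The matrix.* Add $\epsilon(\pi^*\pi^{*T}+\epsilon'\varphi\varphi^T)$ to $A$, with $\epsilon>0$ small and $\epsilon'$ small and generic. The result $A_1$ has positive off-diagonal entries, and $\varphi$ belongs to a simple eigenvalue.

Since $\varphi$ has ten nonzero entries, there is $\xi\perp\varphi$, arbitrarily near $-A_1^{-1}\pi^*$, with the $\xi_i/\pi_i^*$ distinct and nonzero. A small symmetric correction on $\varphi^\perp$ turns $A_1$ into a matrix $A'$ with the same two properties and $A'\xi=-\pi^*$.

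For large $B$, put $\bar x=B\xi$ and $\pi=\pi^*+f^\infty/B$. This gives item 3. The projection of the function $B-f^\infty$ onto $\mathbb R^{10}$ is $B\pi^*=-A'\bar x$.

It now suffices to approximate $A'$ arbitrarily well in the sense of item 1, with $A'$ and $B$ fixed. Item 2 then follows because the eigenvalue is simple. Item 4 follows with $\bar u=-L^{-1}P^\perp(B-f^\infty)$, where $P^\perp$ projects onto $\phi^\perp$.

*The operator.* Number the cells $0,\dots,9$. With $l_i=\pi_i/\sqrt{21}$, let $O_i$ be the interior of the union of
$$[0,10]\times[i,i+l_i]\times[-l_i,0],\qquad[i,i+l_i]^2\times[0,1],\qquad[i,i+l_i]\times[0,10]\times[1,1+l_i].$$
For $i<j$, join the lower bar of $O_i$ to the upper bar of $O_j$ by a vertical cylinder of length $1$ and cross-sectional area $\epsilon$. Put $k_{ij}=A'_{ij}\pi_i\pi_j$ and $c_i=(A'\pi)_i/\pi_i$. On $H_0^1(\mathcal O)$ consider the form $\int(a|\nabla v|^2-cv^2)$, where $(a,c)$ equals

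- $(\epsilon^{-2},c_i)$ on $O_i$;
- $(k_{ij}/\epsilon,0)$ on the cylinder joining $O_i$ and $O_j$;
- $(\epsilon^3,-\epsilon^{-1})$ elsewhere.

Let $\epsilon\to0$, and let $v$ have bounded norm and energy, with cell means $m_i$. The Poincaré and trace inequalities give $\int_{O_i}|v-m_i|^2+\int_{\partial O_i}|v-m_i|^2=O(\epsilon^2)$. Off the cells $\int v^2=O(\epsilon)$; on the cylinders this follows by integrating vertically from an end face. Cauchy–Schwarz along each cylinder then bounds the energy below, up to a vanishing error, by
$$\sum_{i<j}k_{ij}(m_i-m_j)^2-\sum_ic_i\pi_i^2m_i^2=-\langle A'x,x\rangle,\qquad x_i=\pi_im_i .$$

This value is attained in the limit. Interpolate the $m_i$ linearly along the cylinders, extend with bounded Lipschitz constant, and cut off in an exterior layer of width $\epsilon^2$. The layer costs $O(\epsilon)$. By the min–max principle, the first ten eigenvalues and their spectral subspaces converge to those of $A'$, and $\mu_{11}\to-\infty$.

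Finally mollify $a$ and $c$. For fixed $\epsilon$ this changes the compact resolvent arbitrarily little in norm. Then add a small smooth potential making every eigenvalue simple; such potentials are generic [10]. ∎

Define
$$F(t,u)=B+\sum_i\pi_i^{-1}\big(f_i(t,\pi_iu-\bar x_i)-f_i^\infty\big).$$
By item 3, the summands have disjoint supports, far from each other and from $0$. Put noise of strength $\sigma$, with Brownian motion $W$, on the mode $\phi$ only.

In the variable $v=u-\bar u$ the nonlinearity is $\mathcal N(t,v)=F(t,\bar u+v)+L\bar u$. It satisfies $\|\mathcal N\|\le R/2$, and its Lipschitz constant is bounded independently of $\delta$ and $z_2$. If $v=x+o(1)$ with $x\in\mathbb R^{10}$ bounded, then in $L^2$
$$\mathcal N(t,v)=f(t,x)+o(1),\qquad F_u(t,\bar u+v)=\sum_i\partial_xf_i(t,x_i)1_{O_i}+o(1). \tag{3}$$
To see this, evaluate $F$ and $F_u$ at $\bar x+x$, and use that both are uniformly Lipschitz along the sequence.

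**Lemma 3.** *After changing the $f_i$ by $\tau$-periodic terms that are compactly supported in $x$ and $o(1)$ in $C^2_x$, the equation $\dot v=Lv+\mathcal N(t,v)$ has a $2\tau$-periodic solution $p=p^0+o(1)$ with $p(t)\perp\phi$ for all $t$.*

*Proof.* Constants in this proof may depend on $\delta$. For small $\vartheta$, let $\mathcal S$ be the closed convex set of continuous $2\tau$-periodic $p:\mathbb R\to H$ with
$$\|p-p^0\|\le\vartheta,\qquad|p_{\mathsf a}|\le\vartheta^{3/2},\qquad\operatorname{dist}(p,\mathbb R^{10})\le\vartheta^2,$$
where $p_{\mathsf a}=\langle p,e_{\mathsf a}\rangle$. Far enough along the sequence, on $\mathcal S$,
$$\mathcal N(t,p)=f(t,p^0)+\tfrac58p_{\mathsf a}e_{\mathsf a}+O(\vartheta^2).$$

Let $\zeta$ be a smooth cutoff equal to $1$ on $[-2,2]$. Add $a(t)\zeta(x)$ to $f_{\mathsf a}$, and add $b(t)\psi_jw_j(t)x\zeta(x)$ to $f_j$ for $j\in\mathbb Z/6$. Require $a(t+\tau)=a(t)$ and $b(t+\tau)=-b(t)$, so that these terms are $\tau$-periodic.

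We ask that the corrected $\mathcal N(\cdot,p)$ be orthogonal to $\phi$ at times $t$ and $t+\tau$. This is a linear system for $(a(t),b(t))$. Up to $O(\vartheta)$ in its matrix and $O(\vartheta^2)$ in its right side, it reads
$$a+mb=-\tfrac58p_{\mathsf a}(t),\qquad a-mb=-\tfrac58p_{\mathsf a}(t+\tau),\qquad m=\delta^2\sum_j\psi_j^2w_j(t)^2>0 .$$
It has a unique solution, which is continuous and has the required parities. Moreover $a,b=O(\vartheta^{3/2})$, and the $\mathsf a$-coordinate of the corrected forcing is
$$\tfrac5{16}\big(p_{\mathsf a}(t)-p_{\mathsf a}(t+\tau)\big)+O(\vartheta^2).$$

Put $\tilde p(t)=\int_{-\infty}^te^{(t-r)L}\mathcal N(r,p(r))\,dr$, using the corrected $\mathcal N$. Then $\tilde p\perp\phi$. By Lemma 2,
$$\|\tilde p-p^0\|=O(\vartheta^{3/2}),\qquad|\tilde p_{\mathsf a}|\le\tfrac58\vartheta^{3/2}+O(\vartheta^2),\qquad\operatorname{dist}(\tilde p,\mathbb R^{10})=o(1).$$
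So $p\mapsto\tilde p$ is a continuous compact self-map of $\mathcal S$. Apply Schauder's theorem, and let $\vartheta\to0$ slowly along the sequence. ∎

We keep this corrected $F$. Both $p^+=p$ and $p^-=p(\cdot+\tau)$ solve the noisy equation, for every $\sigma$ and every path $W$.

## 5. Pathwise dynamics

Write $v=z\phi+y$ with $y\perp\phi$. Put $y_i=\langle y,\tilde e_i\rangle$ and $s=y_{\mathsf a}/2$, and let $X$ be the vector of the eight clock coordinates $y_i$. The equation $\dot y=Ly+P^\perp\mathcal N(t,v)$ contains no noise.

Call a solution *admissible* if $\|y\|\le R$ and the part of $y$ beyond the first ten modes has norm at most $R/|\mu_{11}|$. The solutions $p^\pm$ are admissible.

So is any random $\tau$-periodic solution. Indeed, its values at times $-n\tau$ are identically distributed, hence almost surely bounded along a subsequence. We may therefore send the initial time to $-\infty$ in (1). This also gives
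$$|z(t)|\le C\int_{-\infty}^te^{-0.9(t-r)+\sigma(W_t-W_r)}\,dr. \tag{4}$$

From now on all solutions are admissible. Orthogonality gives $y_{\mathsf b}=s+O(\delta)$. Writing $\mathcal N_i=\langle\mathcal N,e_i\rangle$, we have
$$\dot y_i=(Ay)_i+\mathcal N_i-\varphi_i\langle\mathcal N,\varphi\rangle/|\varphi|^2+o(1),\qquad|\varphi|^2=5+O(\delta^2).$$
In particular, $|\dot s|$ and $|\dot X|$ are bounded in terms of $R$. For $|z|\le z_3$, (3) gives
$$\dot s=-s+2\alpha(2s+z)+\beta(s-2z+O(\delta))+\tfrac\delta{10}\kappa(X)+O(\delta^2), \tag{5}$$
$$\dot X=A_cX+h(t,X)+O(\delta). \tag{6}$$

For $|z|\ge z_3$, (6) holds with error at most $R$, and
$$\dot s\ge1-s. \tag{7}$$
Indeed, off a set of measure $o(1)$, the values of $u$ on $O_{\mathsf a}$ miss the support of the $\mathsf a$-summand of $F$. Thus $\mathcal N_{\mathsf a}\ge4.75-o(1)$. Always $\mathcal N_{\mathsf b}\ge-2.5-o(1)$, and $\dot s=-s+(2\mathcal N_{\mathsf a}+\mathcal N_{\mathsf b})/5+O(\delta)$.

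Every $\varphi_i$ is nonzero. So there is $z_4$, depending on the chosen equation, such that for $z\ge z_4$ we have $F(t,u)=B$ on all but measure $o(1)$ of the cells. Then
$$\dot X=A_c(X-w(0))+O(\delta)\qquad(z\ge z_4). \tag{8}$$

Finally put $g=\langle\mathcal N(t,y),\phi\rangle/\|\phi\|^2=\alpha(2s)-2\beta(s)+O(\delta)$. Since $\mathcal N$ is Lipschitz,
$$z(t)=\mathcal E(t,r)z(r)+\int_r^t\mathcal E(t,t')g(t')\,dt',\qquad\log\mathcal E(t,r)=\sigma(W_t-W_r)+O(t-r). \tag{9}$$

We say that the noise *follows* a piecewise linear path on an interval if the increment of $\sigma W$ from the initial time stays within $1$ of that path. For $\sigma>0$ this has positive probability. *Damping* means following a very negative slope. By (9), damping makes a bounded $|z|$ as small as we wish, as quickly as we wish, and keeps it so.

### An invariant cone

For $p=p^\pm$, put $\eta=y-p$ and $\hat s=\eta_{\mathsf a}/2=s+o(1)$.

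**Lemma 4.** *There is $C_1\ge3$ with the following property. Put $s_1=s_0/(100C_1)$ and $m=C_1\hat s-\|\eta\|$. Whenever $z\ge0$, $m\ge0$ and $\hat s\le3s_1$,*
$$\dot{\hat s}\ge-\hat s+c(z\wedge1),\qquad\dot m\ge-m+\hat s+(z\wedge1),\qquad g\ge\hat s/8. \tag{10}$$
*Also, $\frac d{dt}\|\eta\|\le-\frac14\|\eta\|+C|z|$ whenever $\|\eta\|\le\nu$.*

*Proof.* Suppose that $q$ is uniformly bounded and $q=\sum q_i1_{O_i}+o(1)$ in $L^2$. Then, for any $\eta\in D(L)$,
$$\langle q\eta,\tilde e_i\rangle=q_i\eta_i+o(1)\|\eta\|,\qquad\langle(L+q)\eta,\eta\rangle\le-0.9\|\eta\|^2+\sum_iq_i\eta_i^2. \tag{11}$$
The first statement holds because $q\tilde e_i=q_i\tilde e_i+o(1)$. For the second, split $\eta$ into its first ten modes and the remainder. Use $A\le-0.97$ on the former, and absorb all terms containing the latter using $\mu_{11}\to-\infty$.

Apply the first statement to difference quotients of $F$, using (3) and the fact that $g=0$ on $p$. For $0\le z\le z_3$ and $0\le\hat s\le s_0/16$ we get
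$$\dot{\hat s}=-\hat s+2\alpha(2\hat s+z)+O(\delta)(\|\eta\|+z),\qquad g=\alpha(2\hat s)+O(\delta)\|\eta\| .$$
With (2) and (7), for all $z\ge0$ this gives
$$\dot{\hat s}\ge-\tfrac12\hat s+c(z\wedge1)-C\delta\|\eta\|,\qquad g\ge\tfrac14\hat s-C\delta\|\eta\| .$$

In the energy identity for $\eta$, removing $z\phi$ from the argument of $\mathcal N$ costs $C(|z|\wedge1)\|\eta\|$. If $\|\eta\|\le s_0/2$, the remaining difference quotient has $q_{\mathsf b}=0$, $q_{\mathsf a}\le C$, and $|q_i|\le1/20$ on the clock. So (11) gives
$$\tfrac d{dt}\|\eta\|\le-\tfrac34\|\eta\|+C\big(\hat s+(z\wedge1)\big).$$
Choose $C_1$ with $\min(C_1/8,cC_1)\ge C+1$, and then $\delta$ with $CC_1\delta\le1/8$. This yields (10). If $\|\eta\|\le\nu$, then $q_{\mathsf a}=5/8$, which gives the last assertion. ∎

Let $\mathcal K=\{z\phi+\eta:\ \eta\perp\phi,\ z\ge0,\ m\ge0\}$. Call a solution *trapped* if $z\ge0$ and, whenever $s\le s_1$, one of the two choices $p=p^\pm$ satisfies $v-p\in\mathcal K$ and $\hat s>0$. A trapped solution never meets $p^\pm$. By (2) and (10), it satisfies
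$$g(t')\ge c\min_\pm\|y(t)-p^\pm(t)\|\qquad(t\le t'\le t+1). \tag{12}$$

**Lemma 5.** *A solution with $z(t_0)\ge0$ and $s(t_0)\ge s_0$ is trapped from time $t_0$ on.*

*Proof.* While $s\ge s_1$ we have $g>0$, so $z\ge0$ persists. For $s_1\le s\le2s_1$, formulas (2), (5) and (7) give
$$\dot s\ge-3\nu+c(z\wedge1)+\delta\kappa(X)/10 .$$
A descent from $2s_1$ to $s_1$ therefore takes longer than $2\tau$. Integrate over its last $2\tau$ time units. This gives $\int\kappa=O(\delta^{1/2})$, and shows that the time spent with $z\ge1$ is $O(\nu)$.

By (6) and Lemma 1, at the end of the descent $X$ is as close to one of $\pm w$ as we like, provided $\delta$ is small. Then $\|\eta\|$ is close to $\sqrt5s_1$, so $m>0$. By (9) and (10), the inequalities $z\ge0$ and $m>0$ persist until $s$ returns to $2s_1$. Repeat the argument. ∎

**Lemma 6.** *If $\sigma>0$, any random $\tau$-periodic solution is almost surely trapped at all times.*

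*Proof.* The bound (4) depends only on the past. So the event that this bound is at most a large constant, and a prescribed damping follows, has positive probability. By ergodicity it occurs at arbitrarily large positive and negative multiples of $\tau$.

Suppose first that $s<s_0$ at all times. By (5) and (7),
$$\dot s\ge-s-O(\delta)+1_{|z|\ge z_3}.$$
Hence $|s|\le s_0$, and $|z|\ge z_3$ for time at most $4s_0$ in each unit interval. Since $Rs_0=\rho/100$, (6) shows that once $|X\mp w|\le\rho/2$, we have $|X\mp w|\le\rho$ forever.

This does happen. On a damping interval of length at least $\delta^{-2}$ with $|z|\le\nu$, (2) and (5) give $\dot s\ge-C\nu+\delta\kappa/10$. So the mean of $\kappa$ is $O(\delta^{1/2})$, and Lemma 1 applies on some subinterval.

Now consider the two events "$|X\mp w|\le\rho$ for all large $t$". They are disjoint and are exchanged by $\theta_\tau$. They are therefore $\theta_{2\tau}$-invariant and equally likely, so both are null by ergodicity.

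Thus $s\ge s_0$ at some time, and by stationarity at arbitrarily negative times. If $s=s_0$ and $z\le0$, then $\dot s>0$. Indeed, use $\beta=2s_0$ for $-1\le z\le0$, use $\alpha=1$ for $-z_3\le z\le-1$, and use (7) otherwise. So $s\ge s_0$ persists as long as $z\le0$, and during that time $g\ge c$.

Under damping with slope $-\Theta$ for unit time, (9) then gives $z\ge-C'e^{-\Theta}+c/\Theta$, where $C'$ depends on the initial bound. This is positive for large $\Theta$. Hence Lemma 5 applies at arbitrarily negative times. ∎

### Steering

Put $T=2\tau$.

**Lemma 7.** *Let $\sigma>0$, $Z>0$ and $0<r_0<\rho/4$. There are an integer $n_1$ and an event $\mathcal A$ of positive probability, depending only on the noise in $[0,n_1T]$, with the following property. On $\mathcal A$, every trapped solution with $z(0)\le Z$ satisfies*
$$\|v(0)-p^-(0)\|\le r_0\qquad\text{or}\qquad\|v(n_1T)-p^+(0)\|\le r_0 .$$

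*Proof.* Assume that the first alternative fails. The noise will follow a fixed path in three stages. Between stages we insert damping so brief that $s$ and $X$ barely move.

*Stage 1: set the clock.* Follow a large slope $\Theta$ on $[0,T_0]$, where $w=w(0)$.

Suppose that $v(0)$ is also at distance at least $r_0$ from $p^+(0)$. Then (9) and (12) give $z\ge z_4$ on $[1,T_0]$. By (8) and the choice of $T_0$, $|X(T_0)-w(0)|\le\rho/2$.

Otherwise $X$ starts within $\rho/3$ of $w(0)$. It is contracted towards $w(0)$, up to $O(\delta)$, both when $z\le1$ and when $z\ge z_4$. Since $g\ge0$, (9) shows that the time spent with $1\le z\le z_4$ tends to $0$ uniformly as $\Theta\to\infty$. The same conclusion follows. In both cases, now damp to $z\le1$.

*Stage 2: lower $s$.* Follow a slope $\Theta_2$ for time $T_2=1+60R/s_0$. Suppose that $s\ge s_0/7$ at some moment after the first time unit. Then $g\ge s_0/40$ on a preceding interval whose length depends only on $s_0$ and $R$. By (9), a large $\Theta_2$ forces $z\ge z_1+1$ at that moment. Also $z\le Ce^{(\Theta_2+C)T_2}$ throughout the stage.

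These constants depend on neither $z_2$ nor $\delta$, nor on $\sigma$, $Z$, $r_0$. **We fix $z_2$ to exceed the last bound by $2R$.**

At each such moment $2s+z\in[z_1+1,z_2]$, so
$$\dot s=-s+s_0/8+O(\delta)\le-s_0/60 .$$
The stage therefore ends with $s\le s_0/7$. By (6), $X$ stays within $\rho$ of $w$.

*Stage 3: converge.* Damp so that $z\le\delta^2$. With $t$ measured from the start of this stage, (6) gives $\kappa(X)\le C|X-w|^2\le Ce^{-t}+O(\delta^2)$. For $0\le s\le s_0/4$, (5) becomes
$$\dot s\le-\tfrac14\min(2s,\nu)+C\delta e^{-t}+O(\delta^2).$$
So $s$ stays below $s_0/4$ and falls to $O(\delta^2)$, within a time independent of the solution.

The solution is trapped and $X$ is near $w$, so then $\|y-p^+\|=O(\delta^2)<\nu$. By the last assertion of Lemma 4, sufficiently long and strong damping gives $\|v-p^+\|\le r_0$. End the stage at a multiple of $T$. ∎

## 6. The critical noise strength

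Now $L$ and $F$ are fixed. Constants may depend on them, and locally uniformly on $\sigma\ge0$.

Fix $p\in\{p^+,p^-\}$. Let $M_n$ be the solution operator over the block $[(n-1)T,nT]$ of the equation linearised at $p$. These operators are independent and identically distributed.

Cut block $n$ each time $W$ has moved by $1$ since the last cut. Let $\mathsf n_n$ be the number of pieces, and put $K_n=C^{\mathsf n_n}$ with $C$ large. If $\varsigma$ is the exit time of $W$ from $(-1,1)$, then $\mathbb P(\mathsf n_n>j)\le e^{bT}(\mathbb Ee^{-b\varsigma})^j$ for every $b>0$. Hence $K_n$ has all moments.

Write $v\preceq v'$ when $v'-v\in\mathcal K$. On $\mathcal K$ the linear functional $\ell=z+\hat s$ is comparable to the norm. Fix $v_*$ in the interior of $\mathcal K$ with $\ell(v_*)=1$. Then $\pm e\preceq C\|e\|v_*$ for every $e\in H$.

**Lemma 8.** *(a) For $v\in\mathcal K$,*
$$J_n\ell(v)v_*\preceq M_nv\preceq K_n\ell(v)v_* .$$
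*Here $J_n\ge1/K_n$ is a fixed function of the noise in block $n$, and is unbounded if $\sigma>0$.*

*(b) For a trapped solution put $v_n=v(nT)-p(0)$ and $d=\min(\|v_{n-1}\|,\|v_n\|)$. If $K_nd\le1$, then $v_{n-1},v_n\in\mathcal K$ and*
$$e^{-K_nd}M_nv_{n-1}\preceq v_n\preceq e^{K_nd}M_nv_{n-1}.$$

*Proof.* Take $n=1$ and $\mathsf n=\mathsf n_1$. Gronwall's inequality on each piece bounds the linear and nonlinear Lipschitz constants by $C^{\mathsf n}$. This gives the upper bound in (a).

By scaling, the linearised equation obeys (9) and (10), with $z$ in place of $z\wedge1$. So it preserves $\mathcal K$, and $\hat s(t)\ge e^{-T}\hat s(0)$. Consequently
$$z(t)\ge c\,\ell(v)j(t),\qquad m(T)\ge c\,\ell(v)\int_0^Tj,\qquad j(t)=\min\Big\{e^{\sigma W_t},\int_0^te^{\sigma(W_t-W_r)}dr\Big\}.$$
Take $J_1=c\min\{j(T),\int_0^Tj\}$.

For (b), suppose first that $v_1$ is small. By (10), read backwards, $\hat s(t)\le e^T\hat s(T)$ on the block, so $v-p$ lies in $\mathcal K$ throughout. Also $\int_0^T(z\wedge1)\le C\hat s(T)$ and $z(t)\ge C^{-\mathsf n}z(0)$. Thus $\|v_0\|\le C^{\mathsf n}\|v_1\|$. If instead $v_0$ is small, use the Lipschitz bound. In either case both vectors lie in $\mathcal K$ and have norm at most $C^{\mathsf n}d$.

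The Taylor remainder of $\mathcal N$ has $L^1$-norm at most $C\|v-p\|^2$. The heat-kernel bound $\|e^{tL}\|_{L^1\to L^2}\le Ct^{-3/4}$ is integrable at $0$. Gronwall's inequality on each piece therefore gives $\|v_1-M_1v_0\|\le C^{\mathsf n}\|v_0\|^2$. By (a), $\pm(v_1-M_1v_0)\preceq C^{\mathsf n}d\,M_1v_0$. Enlarging the constant in $K_n$ finishes the proof. ∎

Put $\Lambda(i,k)=\log\ell(M_k\cdots M_{i+1}v_*)$. Applying (a) in block $j$ or in block $j+1$ gives, for $i<j<k$,
$$|\Lambda(i,k)-\Lambda(i,j)-\Lambda(j,k)|\le2\log\min(K_j,K_{j+1}). \tag{13}$$
So there is an exponent $\lambda(\sigma)$ with
$$|\mathbb E\Lambda(0,n)-n\lambda(\sigma)|\le2\,\mathbb E\log K_1. \tag{14}$$
Each $\mathbb E\Lambda(0,n)$ is continuous in $\sigma$ by dominated convergence, so $\lambda$ is continuous.

Also $\Lambda(0,n)=\log\|M_n\cdots M_1\|+O(1)$. The linearisations at $p^+$ and $p^-$ differ in law only by a time shift. By submultiplicativity they have the same exponent.

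Along $p$ we have $q_{\mathsf a}=5/8$ and all other $q_i=0$, so (11) gives $\lambda(0)<0$. On the other hand, the linearised (9) and (10) give
$$\hat s(T)\ge c\,\hat s(0)\Big(1+\int_0^T\!\!\int_0^te^{\sigma(W_t-W_r)}dr\,dt\Big),$$
with $c$ independent of $\sigma$. By Fatou's lemma, $\lambda(\sigma)\to\infty$ as $\sigma\to\infty$. **Fix $\sigma>0$ with $\lambda(\sigma)=0$.**

## 7. A persistence estimate

**Lemma 9.** *Let $S_n$ and $K_n\ge1$ be adapted to a filtration $(\mathcal F_n)$, with $\mathcal F_0$ trivial and $S_0=0$. Suppose that the $K_n$ are identically distributed with all moments, and that $K_{n+1}$ is independent of $\mathcal F_n$. Write $\Delta_n=S_{n+1}-S_n$ and assume, for all $n'\ge n$,*
$$|\Delta_n|\le\log K_{n+1},\qquad|\mathbb E[S_{n'}-S_n\mid\mathcal F_n]|\le C_0,\qquad\mathbb P(|\Delta_n|\ge4C_0+1\mid\mathcal F_n)\ge p_0>0 .$$
*Then there are $c_*,C_*>0$ such that, for all $N\ge1$ and all events $E_n\in\mathcal F_n$ with $\sum_{n\ge1}\sqrt{n\mathbb P(E_n)}\le c_*$,*
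$$\mathbb P\Big(\sum_{n<N}K_{n+1}e^{S_n}\le C_*,\ \text{and none of }E_1,\dots,E_N\text{ occurs}\Big)\ge\frac{c_*}{\sqrt N}.$$

*Proof.* The martingale $\mathbb E[S_N\mid\mathcal F_n]-\mathbb ES_N$ stays within $2C_0$ of $S_n$. After multiplying $K_n$ by $e^{4C_0}$, we may assume that $S$ is a martingale with $\mathbb P(|\Delta_n|\ge1\mid\mathcal F_n)\ge p_0$. Constants below do not depend on $N$.

We have $\mathbb E[e^{\Delta_n}\mid\mathcal F_n]\ge1+p_0/e$. So for a large constant $b\ge1$,
$$\mathbb E[e^{\Delta_n}\wedge b\mid\mathcal F_n]\ge1+p_0/e-\mathbb EK_1^2/b\ge1+c .$$
For small $\epsilon<1/e$, define
$$D_0=0,\qquad Q_n=S_n+D_n,\qquad D_{n+1}=D_n+\epsilon K_{n+1}^2e^{Q_n}.$$
Let $\varsigma$ be the first $n$ for which $Q_n>1$ or $E_n$ occurs. Before $\varsigma$, the bounded process $e^{Q_n}\wedge(eb)$ has conditional mean increment at least $ce^{Q_n}$. Thus $\mathbb E\sum_{n<\varsigma\wedge N}e^{Q_n}\le C$, and $\mathbb ED_{\varsigma\wedge N}\le1/4$ for small $\epsilon$.

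The process $H_n=(1-S_{n\wedge\varsigma})^+$ is a submartingale, so $h:=\mathbb EH_N\ge1$. For small $c_*$, Cauchy–Schwarz gives
$$\mathbb E[H_N;\varsigma\le N]\le\mathbb ED_{\varsigma\wedge N}+\sum_{n\le N}\mathbb E[|1-S_n|;E_n]\le\tfrac12 .$$
Taylor's formula gives $\mathbb EH_{n+1}^3-\mathbb EH_n^3\le C(\mathbb EH_n+1)$, so $\mathbb EH_N^3\le CNh$. By Hölder's inequality,
$$h/2\le\mathbb E[H_N;\varsigma>N]\le(CNh)^{1/3}\,\mathbb P(\varsigma>N)^{2/3}.$$
Hence $\mathbb P(\varsigma>N)\ge c/\sqrt N$.

On this event put $x_n=\epsilon K_{n+1}e^{Q_n}$ for $n<N$. Then $x_n<1$, since otherwise
$$Q_{n+1}\ge\log(1/\epsilon)-2\log K_{n+1}+K_{n+1}>1 .$$
Therefore $\epsilon K_{n+1}e^{S_n}=x_ne^{-D_n}\le2(e^{-D_n}-e^{-D_{n+1}})$. Summing gives $\sum_{n<N}K_{n+1}e^{S_n}\le2/\epsilon$. ∎

## 8. Proof of Theorem A

Suppose that a random $\tau$-periodic solution exists. By Lemma 6 it is trapped. So
$$d_n=\min_\pm\|v(nT)-p^\pm(0)\|$$
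is a strictly positive, stationary, ergodic sequence. Choose $r_1>0$ with $\mathbb P(d_0>r_1)>0$. By Birkhoff's theorem the indices with $d_n>r_1$ have a positive asymptotic density. Hence, almost surely,
$$\text{the longest run of indices in }[0,5N]\text{ with }d_n\le r_1\text{ has length }o(N). \tag{15}$$
We contradict this.

**Two persistence events.** Put $S_n=\Lambda(0,n)$, computed along $p^+$. Put $S'_n=-\Lambda(-n,0)$, computed along $p^-$, and $K'_n=K_{1-n}$.

Lemma 9 applies to $(S,K^5)$ with the forward filtration, and to $(S',K'^5)$ with the backward filtration. Indeed, by (13) the increments are bounded in modulus by $3\log K_{n+1}$ and $3\log K'_{n+1}$. The conditional means are bounded by (13), (14) and $\lambda=0$. The last hypothesis holds because $S_{n+1}-S_n\ge\log J_{n+1}$ and $S'_{n+1}-S'_n\le-\log J_{-n}$.

In the forward case take no events $E_n$. In the backward case take
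$$E_n=\Big\{\sigma\sup_{-nT\le t\le0}|W_t|>Z_0+nT/2\Big\},$$
with $Z_0$ large. If no $E_n$ occurs, (4) gives $z(0)\le Z$ for a constant $Z$.

Call the events provided by Lemma 9 $A_N^+$ and $A_N^-$. They depend on the $N$ blocks after and before time $0$, respectively. The sequence $u_N=\mathbb P(A_N^+)\mathbb P(A_N^-)$ is nonincreasing, and $u_N\ge c/N$.

**These events keep solutions near $p^\pm$.** We claim that, for small $r_0$:

- on $A_N^+$, if $\|v(0)-p^+(0)\|\le r_0$, then $d_n\le Cr_0$ for $0\le n<N$;
- on $A_N^-$, if $\|v(0)-p^-(0)\|\le r_0$, then $d_{-n}\le Cr_0$ for $0\le n<N$.

For the first claim, as long as $\sum_{j<n}K_{j+1}\|v_j\|\le1$, Lemma 8(b) gives $v_n\preceq eM_n\cdots M_1v_0$. Hence $\|v_n\|\le Cr_0e^{S_n}$. On $A_N^+$ this keeps the sum below $CC_*r_0\le1$, which closes the induction.

For the second claim, as long as $\sum_{j<n}K'_{j+1}\|v_{-j}\|\le1$, Lemma 8(b) gives $v_0\succeq e^{-1}M_0\cdots M_{1-n}v_{-n}$. By Lemma 8(a), $\|v_{-n}\|\le Cr_0K'_ne^{S'_{n-1}}$. The induction closes on $A_N^-$ because
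$$K'_{n+1}K'_ne^{S'_{n-1}}\le K_n'^{\,5}e^{S'_{n-1}}+K_{n+1}'^{\,5}e^{S'_n}.$$

Fix such an $r_0<\rho/4$ with $Cr_0\le r_1$. Take $\mathcal A$ and $n_1$ from Lemma 7.

**Forcing a long run.** For $2N\le k<3N$, let $G_{N,k}$ be the event that $A_N^-$ and $\mathcal A$ occur with the time origin moved to $kT$, and $A_N^+$ occurs with the origin moved to $(k+n_1)T$. By independence, $\mathbb P(G_{N,k})=\mathbb P(\mathcal A)u_N$.

Since $W_t=o(|t|)$, almost surely for large $N$ no shifted $E_n$ with $n>N$ occurs, for any such $k$. On $G_{N,k}$ we therefore have $z(kT)\le Z$. By Lemma 7, the solution is within $r_0$ of $p^-$ at time $kT$, or within $r_0$ of $p^+$ at time $(k+n_1)T$. In either case there is a run of length $N$ in $[0,5N]$ with $d_n\le r_1$.

**This happens infinitely often.** Put $G_N=\bigcup_kG_{N,k}$ and $U_N=\sum_{i=0}^Nu_i$, so that $U_N\to\infty$. If $k'-k\ge n_1$, put $i=\lfloor(k'-k-n_1)/2\rfloor$. Keep the two outer persistence events, and shorten the two inner ones to length $i$. These four events are independent, so
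$$\mathbb P(G_{N,k}\cap G_{N,k'})\le u_Nu_i .$$
Closer pairs have probability at most $u_N$. The number of $k$ for which $G_{N,k}$ occurs thus has mean $\mathbb P(\mathcal A)Nu_N$ and second moment at most $CNu_NU_N$. Therefore
$$\mathbb P(G_N)\ge c\,\frac{Nu_N}{U_N}\ge\frac c7\sum_{N\le i<8N}\frac{u_i}{U_i}.$$

Since $U_N\to\infty$, the series $\sum u_i/U_i$ diverges. Hence $\sum_j\mathbb P(G_{8^j})=\infty$. For large $j$ these events depend on disjoint time intervals. By the Borel–Cantelli lemma, infinitely many of them occur almost surely. This contradicts (15) and proves Theorem A. ∎
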